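\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumitem}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Convergence rates for stochastic $p$-Laplace type systems]{A local proof of the convergence rates for stochastic $p$-Laplace type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breit, Hofmanov\'a and Loisel proved that linear finite elements, combined with the implicit Euler method on a random time-grid, approximate stochastic $p$-Laplace type systems with order one in space and order $\alpha<\frac12$ in time. Their proof rests on a non-local estimate for the gradient of the $L^2$-projection in the natural quasi-norm. We give a short, self-contained proof that does not need this estimate. The projection is replaced by a single Jacobi step towards it, after which the spatial analysis reduces to Poincar\'e's inequality on patches and a pointwise Young inequality. The argument covers all non-degenerate meshes, quasi-uniform or not, and requires no relation between mesh size and time step.
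\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the fully discrete approximation of the system
\begin{equation}\label{eq:spde}
\begin{cases}
\mathrm du=\operatorname{div}S(\nabla u)\dd t+\Phi(u)\dd W&\text{in }(0,T)\times\Oo,\\
u=0&\text{on }(0,T)\times\partial\Oo,\\
u(0)=u_0&\text{in }\Oo.
\end{cases}
\end{equation}
Here $\Oo\subset\R^d$ is a bounded polyhedral Lipschitz domain, $u$ is $\R^D$-valued and $W$ is a cylindrical Wiener process. The model case is $S(\xi)=(\kappa+|\xi|)^{p-2}\xi$ with $1<p<\infty$ and $\kappa\ge0$. Errors in the gradient are measured through
\[
F(\xi)=(\kappa+|\xi|)^{\frac{p-2}2}\xi .
\]
Breit, Hofmanov\'a and Loisel \cite[Theorem 3.1]{BHL} discretize \eqref{eq:spde} on a mesh of size $h$ and at random times $\ft_m$ with steps $\tau_m\sim\tau$. Under natural regularity assumptions they bound the expectation of
\[
\max_m\|u(\ft_m)-u_{h,m}\|_{L^2}^2+\sum_m\tau_m\|F(\nabla u(\ft_m))-F(\nabla u_{h,m})\|_{L^2}^2
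\]
by $C(h^2+\tau^{2\alpha})$. Our purpose is to give a simpler proof of this result, which is Theorem \ref{thm:main} below.

\subsection{The deterministic problem}
The use of quasi-norms for the $p$-Laplacian goes back to Barrett and Liu \cite{BL}. For the parabolic problem, Diening, Ebmeyer and R\r{u}\v{z}i\v{c}ka \cite{DER} obtained optimal rates by comparing the discrete solution with a local interpolant of $u$. The time derivative of the interpolation error then has to be estimated, and this led to a condition $h^\beta\lesssim\tau$.

Breit, Diening, Storn and Wichmann \cite{BDSW} removed the condition by using the $L^2$-projection $\Pi_h$, for which that term vanishes. The difficulty moves into the estimate
\begin{equation}\label{eq:BDSW}
\|F(\nabla v)-F(\nabla\Pi_hv)\|_{L^2}\le Ch\|\nabla F(\nabla v)\|_{L^2}.
\end{equation}
As $\Pi_h$ is not local, the proof of \eqref{eq:BDSW} in \cite[Section 4]{BDSW} combines the decay estimates of Eriksson--Johnson \cite{EJ} and Boman \cite{Bo} with the interpolation theory in Orlicz--Sobolev spaces from \cite{DR}. It is carried out on quasi-uniform meshes.

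\subsection{The stochastic problem}
Gy\"ongy and Millet \cite{GM} proved rates for abstract monotone equations, under regularity assumptions that are not natural for \eqref{eq:spde}. With natural regularity, $t\mapsto F(\nabla u(t))$ need not be continuous, which is the reason for the random grid in \cite{BHL}. Diening, Hofmanov\'a and Wichmann \cite{DHW} later reached order $\frac12$ in time with a different scheme, based on time averages. Both \cite{BHL} and \cite{DHW} quote \eqref{eq:BDSW}, together with the $W^{1,2}$-stability of $\Pi_h$. We are not aware of an earlier proof that avoids these estimates without coupling $h$ and $\tau$. Related results for the $p$-Stokes system and for Leray--Lions equations are in \cite{LW} and \cite{LZ}.

\subsection{Comparison with Breit--Hofmanov\'a--Loisel}
We keep the scheme, the energy method and the averaging over the grid from \cite{BHL}. We dispense with the projection theory on which they are built there. The gradient of $\Pi_hv$ is never estimated, and orthogonality is the only property of $\Pi_h$ that we use.

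The idea is to start from a local interpolant $Pv$ and to perform \emph{one} Jacobi step for the linear system that defines $\Pi_hv$. The result $Iv$ is still local. For a discrete function $\phi$, however, $\int(v-Iv)\cdot\phi$ now involves only differences of nearby values of $\phi$. The time derivative of $u-Iu$ therefore acts like a small perturbation of the diffusion term and is absorbed by monotonicity. All spatial error terms become averages over patches, and one pointwise inequality handles them all. No decay estimates, Orlicz spaces or quasi-norm interpolation estimates are needed.

One short step is added. We have to know that $I$ and $\Pi_h$ nearly agree on the noise, and this follows from It\^o's formula for a single nodal coefficient. The only tools we quote are the Poincar\'e and trace inequalities, basic It\^o calculus, Davis' inequality and Gronwall's lemma.

Locality also settles a question about the mesh. The theorem in \cite{BHL} is stated for all non-degenerate meshes, whereas \eqref{eq:BDSW} is proved in \cite{BDSW} for quasi-uniform ones. The $W^{1,2}$-stability of $\Pi_h$ can fail on strongly graded meshes, as the one-dimensional example in \cite[Section 7]{BY} shows. The present proof gives the theorem on non-degenerate meshes, as stated.

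\subsection{Further bibliographical comments}
Our operator is assembled from known pieces. Mollified nodal values were used by Hilbert \cite{Hi}, the treatment of boundary nodes follows Scott and Zhang \cite{SZ}, and the weighted averages in the correction are in the spirit of Carstensen \cite{Ca}. Bank and Yserentant \cite{BY} and Diening, Storn and Tscherpel \cite{DST1} iterate such corrections to prove decay of $\Pi_h$; we stop after the first one.

Closest to our approach are the local operators of Tantardini \cite{Ta}, Tantardini and Veeser \cite{TV}, and Diening, Storn and Tscherpel \cite{DST2}, which approximate well in negative norms and were applied to linear parabolic problems. The principle that the adjoint should preserve constants is theirs. Lemma \ref{lem:S} is known, see \cite{AF,DE}, and comparing with a locally constant gradient is the method of \cite{DR}. What appears to be new is the use of such an operator in the nonlinear error estimate and the treatment of the noise, that is, Steps 1 and 2 of the main proof.

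\subsection{Outline}
Section \ref{sec:frame} fixes the assumptions and proves three elementary lemmas, one on $S$ and two on $I$. Section \ref{sec:main} contains the scheme, the theorem and its proof.

\section{Mathematical framework}\label{sec:frame}

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Constants never depend on $h$, $\tau$ or the time-grid, and they depend on the mesh only through its non-degeneracy.

\subsection{The nonlinear tensor}
Let $1<p<\infty$ and $\kappa\ge0$. The map $S:\R^{D\times d}\to\R^{D\times d}$ is continuous, is $C^1$ away from $0$, and satisfies, with $\lambda,\Lambda>0$,\footnote{In \cite{BHL} the upper bound is displayed for the quadratic form of $\mathrm DS$, which is the same when $\mathrm DS$ is symmetric. In general it is the bound on $|\mathrm DS|$ that is used there: it is implied by \cite[Lemma 2.1(b)]{BHL}, on taking $\xi-\zeta$ parallel to $S(\xi)-S(\eta)$ and of length $|\xi-\eta|$.}
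\begin{equation}\label{eq:S}
\mathrm DS(\xi)\zeta:\zeta\ge\lambda(\kappa+|\xi|)^{p-2}|\zeta|^2,\qquad
|\mathrm DS(\xi)|\le\Lambda(\kappa+|\xi|)^{p-2}.
\end{equation}

\begin{lemma}\label{lem:S}
For all $a,b,q\in\R^{D\times d}$ and $\varepsilon>0$:
\begin{enumerate}
\item $(S(a)-S(q)):(a-q)\gtrsim|F(a)-F(q)|^2$;
\item $|S(a)-S(q)|\,|b-q|\le\varepsilon|F(a)-F(q)|^2+C_\varepsilon|F(b)-F(q)|^2$, and the same holds with $\varepsilon$ and $C_\varepsilon$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s=|a-q|>0$. Put $R=|a|+|q|$ and $\psi(r)=(\kappa+|q|+r)^{p-2}r$. For $\sigma\in[0,1]$ the point $\xi_\sigma=\sigma a+(1-\sigma)q$ satisfies
\[
\big|\sigma-|q|/R\big|\,(\kappa+R)\le\kappa+|\xi_\sigma|\le\kappa+R .
\]
Since $p-2>-1$, we get $\int_0^1(\kappa+|\xi_\sigma|)^{p-2}\dd\sigma\sim(\kappa+R)^{p-2}\sim\psi(s)/s$. Integrating \eqref{eq:S} along the segment gives
\[
(S(a)-S(q)):(a-q)\gtrsim\psi(s)s,\qquad|S(a)-S(q)|\lesssim\psi(s).
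\]
The map $F$ satisfies \eqref{eq:S} with $\frac p2+1$ in place of $p$, so the same argument gives $|F(a)-F(q)|^2\sim\psi(s)s$. This proves (a).

For $r,\theta>0$ the ratio $\psi(\theta r)/\psi(r)$ lies between $\theta$ and $\theta^{p-1}$; in particular, $\psi$ is increasing. Distinguishing $s\ge\theta r$ from $s<\theta r$, we find
\[
\psi(s)r\le\theta^{-1}\psi(s)s+\max\{\theta,\theta^{p-1}\}\,\psi(r)r .
\]
For (b) take $r=|b-q|$ and choose $\theta$ large or small.
\end{proof}

\subsection{Function spaces}
The norm of $L^2(\Oo)$ is $\|\cdot\|$, and $\fint$ denotes a mean value. We write $\ip fg$ for the integral over $\Oo$ of the natural product of $f$ and $g$. Thus $\ip v\varphi$ and $\ip G{\nabla\varphi}$ belong to $\R^D$ when $\varphi$ is scalar, $v$ is a vector field and $G$ is a matrix field. The space $W^{\alpha,2}(J;L^2(\Oo))$ carries the squared seminorm $\int_J\int_J\|f(s)-f(t)\|^2|s-t|^{-1-2\alpha}\dd s\dd t$.

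\subsection{The probability framework}
Let $(\Omega,\mathfrak F,(\mathfrak F_t),\mathbb P)$ satisfy the usual conditions, and let $W=\sum_k\beta_k\mathfrak e_k$, with independent $(\mathfrak F_t)$-Brownian motions $\beta_k$ and an orthonormal basis $(\mathfrak e_k)$ of a Hilbert space. The noise coefficient is $\Phi(v)\mathfrak e_k=g_k(v):=g_k(\cdot,v(\cdot))$, where $g_k\in C^1(\Oo\times\R^D;\R^D)$ and
\begin{equation}\label{eq:g}
\sum_k|g_k(x,\xi)|^2\lesssim1+|\xi|^2,\qquad\sum_k|\nabla_\xi g_k(x,\xi)|^2\lesssim1 .
\end{equation}
In the Hilbert--Schmidt norm this gives $\|\Phi(v)\|_\HS\lesssim1+\|v\|$ and $\|\Phi(v)-\Phi(w)\|_\HS\lesssim\|v-w\|$. We shall use Davis' inequality \cite{Da}: real martingale differences $d_m$ satisfy
\[
\E\max_{k\le n}\Big|\sum_{m\le k}d_m\Big|\le C\,\E\Big(\sum_{m\le n}d_m^2\Big)^{1/2}
\]
with an absolute constant $C$.

\subsection{The concept of solution}
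\begin{definition}
A \emph{weak solution} of \eqref{eq:spde} on $[0,T_*]$ is a progressively measurable process $u\in L^2(\Omega;C([0,T_*];L^2(\Oo)))\cap L^p(\Omega\times(0,T_*);W^{1,p}_0(\Oo))$ such that, for all $\phi\in C_c^\infty(\Oo)$ and $t\le T_*$, almost surely
\begin{equation}\label{eq:weak}
\ip{u(t)}\phi+\int_0^t\ip{S(\nabla u)}{\nabla\phi}\dd s=\ip{u_0}\phi+\Big\langle\int_0^t\Phi(u)\dd W,\phi\Big\rangle .
\end{equation}
\end{definition}

By density, \eqref{eq:weak} holds for every Lipschitz function $\phi$ vanishing on $\partial\Oo$.

\subsection{Discretization in space}
Let $\mathscr T_h$ be a conforming partition of $\overline\Oo$ into closed simplices $K$ with diameters $h_K$, and let $h=\max_Kh_K$. It is \emph{non-degenerate}: each $K$ contains a ball of diameter $h_K/\gamma_0$. Touching simplices then have comparable diameters. (For $d=1$ this is an assumption; it is among the mesh properties listed in \cite[Section 2.5]{BHL}.) Let $V_{h,0}$ be the space of continuous, piecewise affine $\R^D$-valued functions vanishing on $\partial\Oo$, and let $\Pi_h$ be the $L^2$-projection onto it.

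Let $\mathcal M_K$ be the union of the simplices touching $K$, and $U_K$ the union of those touching $\mathcal M_K$. For almost every $x$ there is a unique simplex $K(x)\ni x$, and we put $U(x)=U_{K(x)}$. The sets $U_K$ have bounded overlap and $|U_K|\sim h_K^d$. Since $\Oo$ is Lipschitz, the simplices of $U_K$ are connected through common faces. We use the standard Poincar\'e and trace inequalities (see \cite{DS,SZ}): for $r=1,2$ and each face $E$ of $K$,
\begin{equation}\label{eq:poincare}
\Big\|f-\fint_{U_K}f\Big\|_{L^r(U_K)}\lesssim h_K\|\nabla f\|_{L^r(U_K)},\qquad
\fint_E|f|\lesssim\fint_K\big(|f|+h_K|\nabla f|\big).
\end{equation}
Summation over $K$ gives
\begin{equation}\label{eq:avg}
\begin{aligned}
\int_\Oo\fint_{U(x)}|f(y)|^2\dd y\dd x&\lesssim\|f\|^2,\\
\int_\Oo\fint_{U(x)}|f(y)-f(x)|^2\dd y\dd x&\lesssim h^2\|\nabla f\|^2 .
\end{aligned}
\end{equation}

Sums over $z$ or $z'$ will run over the interior vertices. Let $\varphi_z$ be the hat function at such a vertex, $\omega_z$ its support and $\mu_z=\int\varphi_z\sim|\omega_z|$. The set $\omega_z$ contains a ball centred at $z$ of radius comparable to $h_K$, where $K\ni z$. Let $\varrho_z$ be a fixed radial mollifier, rescaled to this ball so that $\int\varrho_z=1$. For $v\in L^1(\Oo)$ define
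\begin{equation}\label{eq:I}
Pv=\sum_z\ip v{\varrho_z}\varphi_z,\qquad
Iv=Pv+\sum_z\frac{\ip{v-Pv}{\varphi_z}}{\mu_z}\,\varphi_z .
\end{equation}
The coefficients of the correction can be written as
\begin{equation}\label{eq:zeta}
\frac{\ip{v-Pv}{\varphi_z}}{\mu_z}=\ip v{\zeta_z},\qquad
\zeta_z=\frac1{\mu_z}\Big(\varphi_z-\sum_{z'}\ip{\varphi_{z'}}{\varphi_z}\varrho_{z'}\Big).
\end{equation}
If $z\in K$, then $\zeta_z$ is Lipschitz, vanishes on $\partial\Oo$ and outside $U_K$, and $|\nabla\zeta_z|\lesssim h_K^{-d-1}$. In particular $\int\nabla\zeta_z=0$, so that
\begin{equation}\label{eq:flux}
h_K|\ip G{\nabla\zeta_z}|\lesssim\fint_{U_K}|G-q|\qquad\text{for all }G\in L^1(\Oo),\ q\in\R^{D\times d}.
\end{equation}

\begin{lemma}\label{lem:I}
Let $v\in W^{1,1}_0(\Oo)$, $K\in\mathscr T_h$ and $q\in\R^{D\times d}$. Then
\begin{enumerate}
\item $|\nabla Iv-q|\lesssim\fint_{U_K}|\nabla v-q|$ on $K$;
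\item $|\ip v{\zeta_z}|\lesssim h_K\fint_{U_K}|\nabla v-q|$ for each interior vertex $z\in K$;
\item $\|v-Iv\|\lesssim h\|\nabla v\|$ if $v\in W^{1,2}_0(\Oo)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the affine function with gradient $q$ and the same mean as $v$ on $U_K$. Put $\Theta=h_K\fint_{U_K}|\nabla v-q|$, so that $\fint_{U_K}|v-\ell|\lesssim\Theta$ by \eqref{eq:poincare}. Let $y$ be a vertex in $\mathcal M_K$. If $y$ is interior, then $\ip\ell{\varrho_y}=\ell(y)$ by symmetry, and
\[
|Pv(y)-\ell(y)|=|\ip{v-\ell}{\varrho_y}|\lesssim\Theta .
\]
Otherwise $y$ is a vertex of a face $E\subset\partial\Oo$, on which $v$ and $Pv$ vanish, and \eqref{eq:poincare} gives
\[
|Pv(y)-\ell(y)|=|\ell(y)|\lesssim\fint_E|\ell|=\fint_E|v-\ell|\lesssim\Theta .
\]
Hence $|Pv-\ell|\lesssim\Theta$ on $\mathcal M_K$. It follows that $\fint_{\mathcal M_K}|v-Pv|\lesssim\Theta$, which gives (b) by \eqref{eq:zeta}. Consequently $|Iv-\ell|\lesssim\Theta$ on $K$, and (a) follows because $Iv-\ell$ is affine there. Finally, the choice $q=0$ yields
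\[
\|v-Iv\|_{L^2(K)}\lesssim\|v-\ell\|_{L^2(K)}+|K|^{1/2}\Theta\lesssim h\|\nabla v\|_{L^2(U_K)},
\]
and summing the squares proves (c).
\end{proof}

The next lemma shows what the correction in \eqref{eq:I} achieves.

\begin{lemma}\label{lem:adj}
For each $\phi\in V_{h,0}$ there is a Lipschitz function $\phi^*$, linear in $\phi$ and vanishing on $\partial\Oo$, such that $\ip{Iv}\phi=\ip v{\phi^*}$ for all $v\in L^2(\Oo)$. Moreover,
\begin{enumerate}
\item for all matrix fields $G,Q\in L^1(\Oo)$,
\[
|\ip G{\nabla\phi^*}-\ip Q{\nabla\phi}|\lesssim\int_\Oo|\nabla\phi(x)|\fint_{U(x)}|G(y)-Q(x)|\dd y\dd x;
\]
\item $\|\Pi_hv-Iv\|^2\lesssim\sum_z\mu_z|\ip v{\zeta_z}|^2$ for all $v\in L^2(\Oo)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_z=\int_\Oo(\phi(z)-\phi(x))\varphi_z(x)\dd x$. By \eqref{eq:I} and \eqref{eq:zeta},
\begin{equation}\label{eq:id}
\ip{v-Iv}\phi=\sum_z\ip v{\zeta_z}\cdot\big(\mu_z\phi(z)-\ip\phi{\varphi_z}\big)=\sum_z\ip v{\zeta_z}\cdot\delta_z .
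\end{equation}
We therefore take $\phi^*=\phi-\sum_z\delta_z\zeta_z$. Since $\phi$ is affine on each simplex containing $z$,
\begin{equation}\label{eq:delta}
|\delta_z|\le\int_{\omega_z}h_{K(x)}|\nabla\phi(x)|\dd x,\qquad
|\delta_z|\lesssim\mu_z^{1/2}\|\phi\|_{L^2(\omega_z)} .
\end{equation}
For (a), write the difference as $\ip{G-Q}{\nabla\phi}-\sum_z\delta_z\cdot\ip G{\nabla\zeta_z}$. In the first term $G(x)$ may be replaced by its mean over $K(x)$, which gives the required bound. In the sum, use the first estimate in \eqref{eq:delta} and then, for each $x\in\omega_z$, apply \eqref{eq:flux} with $K=K(x)$ and $q=Q(x)$. Almost every $x$ lies in at most $d+1$ of the sets $\omega_z$, so (a) follows.

For (b), take $\phi=\Pi_hv-Iv$, so that the left-hand side of \eqref{eq:id} equals $\|\phi\|^2$. Then use the second estimate in \eqref{eq:delta} and the Cauchy--Schwarz inequality.
\end{proof}

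\section{The fully discrete approximation}\label{sec:main}

We recall the scheme from \cite{BHL}. Let $\tau=T/M$ and $\ft_0=0$. On a second probability space, with expectation $\hat\E$, take independent random times $\ft_1,\dots,\ft_M$, with $\ft_m$ uniform on $[m\tau-\frac\tau4,m\tau+\frac\tau4]$. Then $\tau_m=\ft_m-\ft_{m-1}\in[\frac\tau2,\frac{3\tau}2]$. Starting from $u_{h,0}=\Pi_hu_0$, define $u_{h,m}\in V_{h,0}$ by
\begin{equation}\label{eq:scheme}
\ip{u_{h,m}}\phi+\tau_m\ip{S(\nabla u_{h,m})}{\nabla\phi}
=\big\langle u_{h,m-1}+\Phi(u_{h,m-1})(W(\ft_m)-W(\ft_{m-1})),\phi\big\rangle
\end{equation}
for all $\phi\in V_{h,0}$. The left-hand side defines a continuous, strongly monotone map on $V_{h,0}$, which has a Lipschitz inverse. Hence, for each grid, $u_{h,m}$ is well defined, $\mathfrak F_{\ft_m}$-measurable and square integrable.

\subsection{Error analysis}
The last point $\ft_M$ may exceed $T$. We therefore consider a solution on $[0,T_*]$, where $T_*\ge T$, and let $M_*$ be the largest $m\le M$ with $\ft_m\le T_*$.

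\begin{theorem}[{\cite[Theorem 3.1]{BHL}}]\label{thm:main}
Assume \eqref{eq:S} and \eqref{eq:g}, and let $\mathscr T_h$ be non-degenerate. Let $u$ be a weak solution of \eqref{eq:spde} on $[0,T_*]$ with $\mathfrak F_0$-measurable datum $u_0\in L^2(\Omega;W^{1,2}_0(\Oo))$. Suppose that, for some $\alpha\in(0,\frac12)$,
\begin{gather}
F(\nabla u)\in L^2(\Omega;L^2(0,T_*;W^{1,2}(\Oo))),\qquad
\E\operatorname*{ess\,sup}_{0<t<T_*}\|\nabla u(t)\|^2<\infty,\label{eq:regx}\\
F(\nabla u)\in L^2(\Omega;W^{\alpha,2}(0,T_*;L^2(\Oo))),\qquad
u\in L^2(\Omega;C^\alpha([0,T_*];L^2(\Oo))).\label{eq:regt}
\end{gather}
Then, with $C$ independent of $h$ and $\tau$,
\begin{multline*}
\hat\E\,\E\bigg[\max_{1\le m\le M_*}\|u(\ft_m)-u_{h,m}\|^2+\sum_{m=1}^{M_*}\tau_m\|F(\nabla u(\ft_m))-F(\nabla u_{h,m})\|^2\bigg]\\
\le C(h^2+\tau^{2\alpha}).
\end{multline*}
\end{theorem}

\begin{remark}
For $T_*=T$ the estimate includes every grid point at which $u$ is defined, and for $T_*\ge T+\frac\tau4$ we have $M_*=M$. Thus both readings of the statement in \cite{BHL} are covered. No bound on $\nabla_xg_k$ and no boundary condition on $g_k$ is assumed.
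\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $u_m=u_{h,m}$ and $F_t=F(\nabla u(t))$. The paths of $u$ are continuous in $L^2(\Oo)$. By \eqref{eq:regx} and weak compactness, almost surely $u(t)\in W^{1,2}_0(\Oo)$ for \emph{every} $t$, with $\|\nabla u(t)\|$ bounded by its essential supremum. Lemma \ref{lem:I}(c) therefore gives
\begin{equation}\label{eq:L2}
\E\sup_t\|u(t)-Iu(t)\|^2\lesssim h^2 .
\end{equation}
Until Step 4 we fix a grid such that, almost surely, $u(\ft_m)\in W^{1,p}_0(\Oo)$ and $F_{\ft_m}\in W^{1,2}(\Oo)$ for $1\le m\le M_*$. Almost every grid has this property. Put
\begin{align*}
e_m&=Iu(\ft_m)-u_m,&
\eta_m&=\int_{\ft_{m-1}}^{\ft_m}\big(I\Phi(u)-\Pi_h\Phi(u_{m-1})\big)\dd W,\\
\mathcal D_m&=\|F_{\ft_m}-F(\nabla u_m)\|^2,&
\mathcal R_m&=\int_{\ft_{m-1}}^{\ft_m}\big(h^2\|\nabla F_{\ft_m}\|^2+\|F_s-F_{\ft_m}\|^2\big)\dd s .
\end{align*}
Step 1 treats a single time step and Step 2 the noise. Step 3 sums over the grid, and Step 4 averages over it.

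\smallskip
\textbf{Step 1:} We claim that
\begin{equation}\label{eq:step}
\|e_m\|^2+c\,\tau_m\mathcal D_m\le\|e_{m-1}+\eta_m\|^2+C\mathcal R_m .
\end{equation}
Test \eqref{eq:weak} with $\phi^*$ and subtract \eqref{eq:scheme}. The resulting identity is linear in $\phi$, and $V_{h,0}$ is finite-dimensional, so we may insert the random function $\phi=e_m$. This gives
\begin{gather}
\|e_m\|^2+\int_{\ft_{m-1}}^{\ft_m}J(s)\dd s=\ip{e_{m-1}+\eta_m}{e_m}\le\tfrac12\|e_{m-1}+\eta_m\|^2+\tfrac12\|e_m\|^2,\label{eq:energy}\\
\text{where}\quad J(s)=\ip{S(\nabla u(s))}{\nabla e_m^*}-\ip{S(\nabla u_m)}{\nabla e_m}.\notag
\end{gather}
For $x\in\Oo$ abbreviate $q=\nabla u(\ft_m,x)$, $b=\nabla u_m(x)$ and
\[
A=\fint_{U(x)}|\nabla u(\ft_m,y)-q|\dd y,\qquad
B=\fint_{U(x)}|S(\nabla u(s,y))-S(q)|\dd y .
\]
Lemma \ref{lem:I}(a) says that $|\nabla e_m(x)-(q-b)|\lesssim A$. Together with Lemma \ref{lem:adj}(a) for $G=S(\nabla u(s))$ and $Q=S(\nabla u(\ft_m))$, it yields
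\begin{align*}
J(s)&\ge\int_\Oo\Big((S(q)-S(b)):\nabla e_m-CB|\nabla e_m|\Big)\dd x\\
&\ge\int_\Oo\Big((S(q)-S(b)):(q-b)-C\big(|S(b)-S(q)|A+B|b-q|+BA\big)\Big)\dd x .
\end{align*}
Each of the last three products is an average of expressions of the kind in Lemma \ref{lem:S}(b), all with the same base point $q$. Apply that inequality under the averages, with the factor $\varepsilon$ on $|F(b)-F(q)|^2$, and absorb this term by Lemma \ref{lem:S}(a). We obtain
\begin{align*}
J(s)&\ge c\,\mathcal D_m-C\int_\Oo\fint_{U(x)}\big(|F_{\ft_m}(y)-F_{\ft_m}(x)|^2+|F_s(y)-F_{\ft_m}(x)|^2\big)\dd y\dd x\\
&\ge c\,\mathcal D_m-C\big(h^2\|\nabla F_{\ft_m}\|^2+\|F_s-F_{\ft_m}\|^2\big),
\end{align*}
where the second line uses the triangle inequality and \eqref{eq:avg}. Now \eqref{eq:energy} gives \eqref{eq:step}.

\smallskip
\textbf{Step 2:} We claim that
\begin{equation}\label{eq:noise}
\E\int_0^{T_*}\|(\Pi_h-I)\Phi(u)\|_\HS^2\dd t\lesssim h^2 .
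\end{equation}
Let $X_z=\ip u{\zeta_z}$ and $Y_z=\ip{S(\nabla u)}{\nabla\zeta_z}$. By \eqref{eq:weak}, $X_z$ is an It\^o process in $\R^D$ with
\[
\mathrm dX_z=-Y_z\dd t+\sum_k\ip{g_k(u)}{\zeta_z}\dd\beta_k .
\]
Apply It\^o's formula to $|X_z|^2$. Since $\E\sup_t|X_z|^2<\infty$, the usual stopping argument gives
\begin{equation}\label{eq:ito}
\E\int_0^{T_*}\sum_k|\ip{g_k(u)}{\zeta_z}|^2\dd t\le\E|X_z(T_*)|^2+2\,\E\int_0^{T_*}|X_z||Y_z|\dd t .
\end{equation}
Let $x\in\omega_z$ and $K=K(x)$. Lemma \ref{lem:I}(b) with $q=0$ shows that
\[
|X_z(T_*)|^2\lesssim h^2\fint_{U(x)}|\nabla u(T_*,y)|^2\dd y .
\]
Next, multiply Lemma \ref{lem:I}(b) for $q=\nabla u(t,x)$ by \eqref{eq:flux} for the constant $S(\nabla u(t,x))$. The factors $h_K$ cancel, and Lemma \ref{lem:S}(b) gives
\[
|X_z(t)||Y_z(t)|\lesssim\fint_{U(x)}|F_t(y)-F_t(x)|^2\dd y .
\]
Integrate these two bounds over $x\in\omega_z$ and sum over $z$. By Lemma \ref{lem:adj}(b), \eqref{eq:ito} and \eqref{eq:avg}, the left-hand side of \eqref{eq:noise} is at most
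\[
Ch^2\,\E\Big[\|\nabla u(T_*)\|^2+\int_0^{T_*}\|\nabla F_t\|^2\dd t\Big].
\]
The expectation is finite by \eqref{eq:regx}, which proves \eqref{eq:noise}.

\smallskip
\textbf{Step 3:} For $n\le M_*$ let $a_n=\E\max_{0\le m\le n}\|e_m\|^2<\infty$. Since $e_0=\Pi_h(Iu_0-u_0)$, we have $a_0\lesssim h^2$. The integrand of $\eta_m$ equals $(I-\Pi_h)\Phi(u)+\Pi_h(\Phi(u)-\Phi(u_{m-1}))$, and
\[
u(s)-u_{m-1}=\big(u(s)-u(\ft_{m-1})\big)+(u-Iu)(\ft_{m-1})+e_{m-1}.
\]
It\^o's isometry, the Lipschitz continuity of $\Phi$, \eqref{eq:noise}, \eqref{eq:regt} and \eqref{eq:L2} therefore give
\begin{equation}\label{eq:eta}
\sum_{m\le n}\E\|\eta_m\|^2\lesssim h^2+\tau^{2\alpha}+\sum_{m\le n}\tau_ma_{m-1}.
\end{equation}
Expanding the square in \eqref{eq:step} and summing, we find
\[
a_n+\E\sum_{m\le n}\tau_m\mathcal D_m\lesssim a_0+\E\max_{k\le n}\Big|\sum_{m\le k}\ip{e_{m-1}}{\eta_m}\Big|+\sum_{m\le n}\E\big[\|\eta_m\|^2+\mathcal R_m\big].
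\]
The $\ip{e_{m-1}}{\eta_m}$ are martingale differences for $(\mathfrak F_{\ft_m})$. By Davis' inequality the middle term is at most $Ca_n^{1/2}(\sum_{m\le n}\E\|\eta_m\|^2)^{1/2}$. Absorb $a_n$ by Young's inequality, insert \eqref{eq:eta} and apply the discrete Gronwall lemma, noting that $\sum_m\tau_m\le\frac54T$. The result is
\begin{equation}\label{eq:fixed}
a_{M_*}+\E\sum_{m\le M_*}\tau_m\mathcal D_m\lesssim h^2+\tau^{2\alpha}+\E\sum_{m\le M_*}\mathcal R_m .
\end{equation}

\smallskip
\textbf{Step 4:} As $\tau_m\le\frac32\tau$, we have $\E\mathcal R_m\lesssim\tau f(\ft_m)$, where
\[
f(t)=h^2\,\E\|\nabla F_t\|^2+\tau^{2\alpha}\,\E\int_0^{T_*}\frac{\|F_s-F_t\|^2}{|s-t|^{1+2\alpha}}\dd s .
\]
The times $\ft_m$ have density $2/\tau$ on disjoint intervals. Hence, by \eqref{eq:regx} and \eqref{eq:regt},
\[
\hat\E\sum_{m\le M_*}\tau f(\ft_m)\le2\int_0^{T_*}f(t)\dd t\lesssim h^2+\tau^{2\alpha}.
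\]
Apply $\hat\E$ to \eqref{eq:fixed}. Since $u(\ft_m)-u_m=e_m+(u-Iu)(\ft_m)$, the theorem follows from \eqref{eq:L2}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Regularity for minimizers of non-quadratic functionals: the case $1<p<2$}, J. Math. Anal. Appl. 140 (1989), 115--135.

\bibitem{BY} R. E. Bank and H. Yserentant, \emph{On the $H^1$-stability of the $L_2$-projection onto finite element spaces}, Numer. Math. 126 (2014), 361--381.

\bibitem{BL} J. W. Barrett and W. B. Liu, \emph{Finite element approximation of the $p$-Laplacian}, Math. Comp. 61 (1993), 523--537.

\bibitem{Bo} M. Boman, \emph{Estimates for the $L_2$-projection onto continuous finite element spaces in a weighted $L_p$-norm}, BIT 46 (2006).

\bibitem{BDSW} D. Breit, L. Diening, J. Storn and J. Wichmann, \emph{The parabolic $p$-Laplacian with fractional differentiability}, IMA J. Numer. Anal. 41 (2021); arXiv:2004.09919.

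\bibitem{BHL} D. Breit, M. Hofmanov\'a and S. Loisel, \emph{Space-time approximation of stochastic $p$-Laplace type systems}, SIAM J. Numer. Anal. 59 (2021); arXiv:1904.03134.

\bibitem{Ca} C. Carstensen, \emph{Quasi-interpolation and a posteriori error analysis in finite element methods}, M2AN Math. Model. Numer. Anal. 33 (1999), 1187--1202.

\bibitem{Da} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970), 187--190.

\bibitem{DER} L. Diening, C. Ebmeyer and M. R\r{u}\v{z}i\v{c}ka, \emph{Optimal convergence for the implicit space-time discretization of parabolic systems with $p$-structure}, SIAM J. Numer. Anal. 45 (2007), 457--472.

\bibitem{DE} L. Diening and F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008), 523--556.

\bibitem{DHW} L. Diening, M. Hofmanov\'a and J. Wichmann, \emph{An averaged space-time discretization of the stochastic $p$-Laplace system}, Numer. Math. 153 (2023); arXiv:2204.08929.

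\bibitem{DR} L. Diening and M. R\r{u}\v{z}i\v{c}ka, \emph{Interpolation operators in Orlicz--Sobolev spaces}, Numer. Math. 107 (2007), 107--129.

\bibitem{DST1} L. Diening, J. Storn and T. Tscherpel, \emph{On the Sobolev and $L^p$-stability of the $L^2$-projection}, SIAM J. Numer. Anal. 59 (2021); arXiv:2008.01801.

\bibitem{DST2} L. Diening, J. Storn and T. Tscherpel, \emph{Interpolation operator on negative Sobolev spaces}, Math. Comp. 92 (2023), 1511--1541.

\bibitem{DS} T. Dupont and R. Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp. 34 (1980), 441--463.

\bibitem{EJ} K. Eriksson and C. Johnson, \emph{Adaptive finite element methods for parabolic problems II}, SIAM J. Numer. Anal. 32 (1995), 706--740.

\bibitem{GM} I. Gy\"ongy and A. Millet, \emph{Rate of convergence of space time approximations for stochastic evolution equations}, Potential Anal. 30 (2009), 29--64.

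\bibitem{Hi} S. Hilbert, \emph{A mollifier useful for approximations in Sobolev spaces and some applications to approximating solutions of differential equations}, Math. Comp. 27 (1973), 81--89.

\bibitem{LW} K.-N. Le and J. Wichmann, \emph{A class of space-time discretizations for the stochastic $p$-Stokes system}, arXiv:2307.13253.

\bibitem{LZ} K.-N. Le and H. Zhu, \emph{Convergence and error analysis for numerical approximations of stochastic Leray--Lions equations}, arXiv:2610.05171.

\bibitem{SZ} L. R. Scott and S. Zhang, \emph{Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp. 54 (1990), 483--493.

\bibitem{Ta} F. Tantardini, \emph{Quasi-optimality in the backward Euler--Galerkin method for linear parabolic problems}, PhD thesis, Universit\`a degli Studi di Milano.

\bibitem{TV} F. Tantardini and A. Veeser, \emph{The $L^2$-projection and quasi-optimality of Galerkin methods for parabolic equations}, SIAM J. Numer. Anal. 54 (2016), 317--340.

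\end{thebibliography}

\end{document}
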